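\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}\def\TT{{\mathbb T}}\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}\def\EE{{\mathbb E}}\def\QQ{{\mathbb Q}}
\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cE{{\cal E}}\def\cF{{\cal F}}
\def\cG{{\cal G}}\def\cN{{\cal N}}\def\cP{{\cal P}}\def\cQ{{\cal Q}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title{An entropy threshold for atomic disintegration along the center foliation of DA maps}
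\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a partially hyperbolic diffeomorphism of $\TT^3$ homotopic to an Anosov automorphism with expanding center, we prove that an ergodic measure has atomic center disintegration if and only if its entropy is at most the strong unstable exponent of the automorphism. Above this threshold we compute the dimension of the center conditional measures. The result extends to irreducible linear parts on $\TT^d$. It yields open sets of conservative Anosov diffeomorphisms with Dirac center disintegration.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020).} 37D30, 37A35, 37C45.\\
{\bf Keywords.} Partial hyperbolicity, atomic disintegration, partial entropy, toral automorphism.
\end{abstract}

\section{Introduction}

\subsection{Background}

A center foliation can be so irregular that a set of full volume meets each leaf in finitely many points. Shub, Wilkinson and Ruelle \cite{SW,RW} found this behavior for perturbations of skew products, where it comes from a non-zero center exponent. We study it for diffeomorphisms which are derived from Anosov (DA), that is, homotopic to a hyperbolic toral automorphism $A$.

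Consider a partially hyperbolic DA diffeomorphism $f$ of $\TT^3$. After replacing $f$ by $f^{-1}$ if needed, the exponents of $A$ are $\chi^s<0<\chi^c<\chi^u$. For an ergodic measure $\nu$ with center exponent $\lambda^c(\nu)$, the following is known.
\begin{itemize}
\item If $\lambda^c(\nu)<0$, the center disintegration is atomic. See Ponce, Tahzibi and Var\~ao \cite{PTV} for the volume, and Viana and Yang \cite{VY}.
\item If $\lambda^c(\nu)=0$, a set of full measure meets each center leaf in at most two points. This is the main theorem of Tahzibi and Zhang \cite{TZ}.
\item If $h_\nu(f)>\chi^u$, the center disintegration is not atomic \cite{VY}. Var\~ao \cite{V} had earlier given examples where it is neither atomic nor Lebesgue.
\end{itemize}
These results leave out the measures with $\lambda^c(\nu)>0$ and $h_\nu(f)\le\chi^u$. When $f$ is Anosov, all measures of small entropy are of this kind. Tahzibi and Zhang ask whether the volume can have Dirac disintegration when its center exponent has the sign of the linear one \cite[Question 1]{TZ}. The case of Anosov diffeomorphisms is already mentioned as open in \cite{PTV}.

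We settle the remaining case, and find that atomicity is decided by the entropy alone.

\subsection{Statement of the results}

A $C^1$ diffeomorphism is \emph{partially hyperbolic} if it has an invariant dominated splitting $E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. Here the three bundles are non-trivial and $\dim E^c=1$.

Let $A\in GL(d,\ZZ)$ be hyperbolic and have such a splitting $E^s_A\oplus E^c_A\oplus E^u_A$, with center eigenvalue $\beta$ satisfying $|\beta|>1$. Put
$$\chi^c=\log|\beta|,\qquad \chi^u=\log\big|\det A|_{E^u_A}\big|.$$
For $d=3$, let $\cD(A)$ be the set of all partially hyperbolic diffeomorphisms homotopic to $A$. For $d>3$, let $\cD(A)$ consist of those joined to $A$ by a path of partially hyperbolic diffeomorphisms with bundles of the same dimensions.

We call $A$ \emph{irreducible} if its characteristic polynomial is irreducible over $\QQ$, and \emph{totally irreducible} if all its positive powers are irreducible. For $d=3$ irreducibility is automatic, and every partially hyperbolic DA diffeomorphism, or its inverse, lies in some $\cD(A)$ \cite{BI,Po}. We write $\cF^c_r(x)$ for the center arc of radius $r$ around $x$, and $\nu^c_x$ for the local conditional measures of $\nu$ along center leaves.

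\begin{theoremalph}\label{thm.A}
Let $A$ be irreducible, $f\in\cD(A)$, and let $\nu$ be an ergodic measure of $f$.
\begin{enumerate}
\item If $h_\nu(f)\le\chi^u$, then a set of full $\nu$-measure meets each center leaf in at most two points, and in at most one point if $\beta>0$.
\item If $h_\nu(f)>\chi^u$, then $\lambda^c(\nu)\ge h_\nu(f)-\chi^u$, and for $\nu$-a.e.\ $x$,
$$\lim_{r\to0}\frac{\log\nu^c_x(\cF^c_r(x))}{\log r}=\frac{h_\nu(f)-\chi^u}{\lambda^c(\nu)}.$$
In particular the center conditional measures have no atoms.
\end{enumerate}
\end{theoremalph}

\begin{Remark}
\begin{enumerate}
\item A measure with $\lambda^c(\nu)\le0$ cannot fall under item (2). So Theorem~\ref{thm.A} contains the main theorem of \cite{TZ}, and replaces its hypothesis by a necessary and sufficient one.
\item The theorem fails for every reducible $A$, already for $f=A$. The closure of the center leaf through $0$ is then a proper invariant subtorus. Its Haar measure has entropy less than $\chi^c+\chi^u$, while its center conditional measures are Lebesgue.
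\end{enumerate}
\end{Remark}

The main work is a formula for linear maps. Let $E^+$ be the full unstable space of a hyperbolic automorphism. For an invariant subspace $V\subset E^+$, let $W^V$ be the foliation by translates of $V$.

\begin{theoremalph}\label{thm.B}
Let $A\in GL(d,\ZZ)$ be hyperbolic and totally irreducible, and let $V\subset E^+$ be an invariant subspace. For every ergodic measure $\mu$ of $A$, the entropy along $W^V$ is
$$h_\mu(A,W^V)=\max\Big\{0,\ h_\mu(A)-\log\big|\det A|_{E^+/V}\big|\Big\}.$$
\end{theoremalph}

The inequality $\ge$ is of Ledrappier--Young type \cite{LY2,VY}, and the new part is $\le$. The best upper bound we know of in the literature is that of Einsiedler and Lindenstrauss \cite[Theorem 4.1]{EL}:
$$h_\mu(A,W^V)\le\frac{\log|\det A|_V|}{\log|\det A|_{E^+}|}\,h_\mu(A).$$
Lindenstrauss \cite{Li} asks when equality holds in it. In the setting of Theorem~\ref{thm.B}, with $0\ne V\ne E^+$, this happens only if $h_\mu(A)=0$ or $\mu$ is Lebesgue measure. Theorem~\ref{thm.B} is also an analogue, for expanding directions, of the result of Lindenstrauss and Schmidt \cite{LiS} on isometric directions.

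The proof borrows from the dimension theory of overlapping fractals. The overall plan, in which a dimension drop and exponential separation force a growth of entropy, is Hochman's \cite{Ho}. Non-conformal partitions and induction on the dimension of a projection come from Rapaport's work on Bernoulli measures on diagonal self-affine sets \cite{Ra}; see also \cite{Fe,Ra2}. The closest result for arbitrary ergodic measures is that of Jordan and Rapaport \cite{JR}. It treats self-similar systems on the line, which corresponds to $\dim E^+/V=1$, and rests on Shmerkin's $L^q$ theorem \cite{Sh}.

We need arbitrary ergodic measures, several expansion rates and rotations at once, and we argue directly, with no inverse theorem or $L^q$ estimate. The chain rule for mutual information produces almost invariance under translations. The passage from small information to almost invariance, followed by iteration of the translation, also appears in the nonsaturation lemma of \cite{O}. Smoothing by uniform measures is used as in Varj\'u \cite{Va}.

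\subsection{Atomic disintegration and positive center exponent}

Let $m$ be the volume, and let $\lambda^c(f)$ and $\lambda^u(f)$ be its center and strong unstable exponents. We say that $m$ has \emph{Dirac disintegration} if a set of full volume meets each center leaf in at most one point.

\begin{Corollary}\label{c.volume}
Let $d=3$ and let $f\in\cD(A)$ be $C^{1+\alpha}$ and volume preserving. Then $m$ has Dirac disintegration if and only if
$$\lambda^u(f)+\max\{\lambda^c(f),0\}\le\chi^u.$$
Otherwise its center conditional measures have dimension $1-(\chi^u-\lambda^u(f))/\lambda^c(f)$.
\end{Corollary}

\begin{proof}
By Gan and Shi \cite{GS}, $m$ is ergodic for $f$ and $f^2$. By Pesin's formula, the left-hand side is $h_m(f)$. Apply Theorem~\ref{thm.A} to $f^2$, whose linear part has a positive center eigenvalue.
\end{proof}

The next statement answers the questions of \cite{TZ} and \cite{PTV}, in every homotopy class $\cD(A)$ on $\TT^3$.

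\begin{Corollary}\label{c.anosov}
Let $A$ be irreducible with real eigenvalues of distinct moduli, as is always the case for $d=3$. Then $\cD(A)$ contains a non-empty $C^1$-open set of $C^\infty$ volume preserving Anosov diffeomorphisms with $\lambda^c(f)>0$ and Dirac disintegration of $m$.
\end{Corollary}

\begin{proof}
We use a theorem of Bochi, Katok and Rodriguez Hertz \cite[Theorem 1.5]{BKR}. Let $\xi_1>\dots>\xi_d$ have sum zero, the same signs as the exponents of $A$, and strictly smaller partial sums $\xi_1+\dots+\xi_j$ for $j<d$. Their theorem gives a path of $C^\infty$ conservative Anosov diffeomorphisms, each with a dominated splitting into lines, from $A$ to a map with exponents $\xi_i$.

Take the $\xi_i$ to be $t$ times the exponents of $A$, with $0<t<\chi^u/(\chi^c+\chi^u)$. We get $f\in\cD(A)$ with $\lambda^c(f)=t\chi^c>0$ and $h_m(f)=t(\chi^c+\chi^u)<\chi^u$. The exponents depend continuously on the map because the splitting is dominated, so both inequalities persist under conservative $C^1$-small perturbations. The volume is mixing, and Theorem~\ref{thm.A} applies to $f^2$.
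\end{proof}

\section{Preliminaries}

\subsection{Conditional measures and information}

Conditional measures are taken in the sense of Rohlin. We write $H(\cdot\,|\,\cdot)$ for conditional entropy and $I(\cdot\,;\cdot\,|\,\cdot)$ for conditional mutual information. The conditional entropy of one finite partition given another is a concave function of the measure. If $U$ takes finitely many values, Pinsker's inequality gives
\begin{equation}\label{e.pinsker}
\EE\big\|\mathrm{Law}(W|\cB,U)-\mathrm{Law}(W|\cB)\big\|_{TV}\le\sqrt{2I(U;W|\cB)}.
\end{equation}

\subsection{The semi-conjugacy}

Let $W^c$ be the center foliation of $A$. The following is proved in \cite{F,BI,Ha,U,Po} for $d=3$ and in \cite{FPS} for general $d$.

\begin{Theorem}\label{thm.semi}
For $f\in\cD(A)$ there are a continuous surjection $\pi:\TT^d\to\TT^d$ homotopic to the identity, with $\pi\circ f=A\circ\pi$, and an invariant foliation $\cF^c$ tangent to $E^c$, whose lifts to $\RR^d$ satisfy:
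\begin{itemize}
\item $\tilde\pi^{-1}(\tilde\pi(x)+E^c_A)=\tilde\cF^c(x)$ for every $x$;
\item each fiber of $\tilde\pi$ is a compact center arc, possibly a point, of uniformly bounded length.
\end{itemize}
\end{Theorem}

Thus $\pi$ maps each center leaf monotonically onto a leaf of $W^c$. This orients $\cF^c$, and $f$ preserves the orientation exactly when $\beta>0$. The fibers carry no topological entropy, so the Ledrappier--Walters formula \cite{LW} gives
\begin{equation}\label{e.entropy}
h_\nu(f)=h_{\pi_*\nu}(A)\quad\text{for every invariant measure }\nu.
\end{equation}

\subsection{Entropy along an expanding foliation}

Let $\mu$ be ergodic for $A$ and let $V\subset E^+$ be invariant. A measurable partition $\xi$ is \emph{subordinate} to $W^V$ if, for a.e.\ $x$, the atom $\xi(x)$ is a neighborhood of $x$ in its leaf, of uniformly bounded size. It is \emph{increasing} if $A^{-1}\xi$ refines $\xi$. Such partitions exist, and
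$$h_\mu(A,W^V):=H_\mu(A^{-1}\xi\,|\,\xi)$$
does not depend on the choice of $\xi$; see \cite[Lemma 3.1.2]{LY1} and \cite[Lemma 2.3]{VY}.

\begin{Proposition}[{\cite[\S9]{LY2}, \cite[Propositions 2.4 and 2.5]{VY}}]\label{p.leaf}
Let $\mu^c_y$ be the conditional measures for an increasing partition subordinate to $W^c$. Then
$$\lim_{r\to0}\frac{\log\mu^c_y(W^c_r(y))}{\log r}=\frac{h_\mu(A,W^c)}{\chi^c}\quad\text{for $\mu$-a.e.\ }y.$$
If $h_\mu(A,W^c)=0$, a set of full measure meets each leaf of $W^c$ in at most one point.
\end{Proposition}

The cited statements use leafwise Bowen balls, which here are intervals of radius $\e e^{-(n-1)\chi^c}$.

\section{Entropy along linear foliations: Proof of Theorem~\ref{thm.B}}

In this section $A$ is hyperbolic and totally irreducible, $\mu$ is ergodic, and $h=h_\mu(A)$. The letter $C$ denotes constants depending only on $A$, which may change from line to line.

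\subsection{Coding and projections}

Write $v^+$ for the projection of $v\in\RR^d$ to $E^+$ along the stable space. The eigenvalues of $A$ are distinct, so $E^+$ is a direct sum of invariant lines and planes, which we call \emph{blocks}. Choose an inner product on $E^+$ for which the blocks are orthogonal and
$$A|_{E^+}=R\Delta=\Delta R,$$
where $R$ is orthogonal and $\Delta$ multiplies each block by the modulus of its eigenvalue. Put $\|v\|_j=|\Delta^jv|=|A^jv|$, and let $e^{\chi_0}>1$ be the smallest eigenvalue of $\Delta$.

Let $\cG$ be the compact space of all $\Delta$-invariant subspaces $F\subset E^+$. The orthogonal projection $p_F$ commutes with $\Delta$, so $A^jp_F=p_{R^jF}A^j$. The functions
$$\chi(F)=\log\det\Delta|_F,\qquad\theta(F)=\min\{h,\chi(F)\}$$
are locally constant and $R$-invariant on $\cG$.

Fix an orthonormal basis of eigenvectors of $\Delta$. Let $\cQ_j$ be the grid whose side, along a basis vector with eigenvalue $\delta$, is $2^{-\lfloor j\log_2\delta\rfloor}$. Let $[v]_j$ be the cell containing $v$. These grids are nested, and a cell of $\cQ_j$ contains at most $e^{C\ell}$ cells of $\cQ_{j+\ell}$. For the norm $\|\cdot\|_j$, the cells of $\cQ_j$ have sides in $[1,2)$ and diameter at most $2d$.

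Consequently, each of the following operations changes an entropy by at most $C$, and we use this without further comment:
\begin{itemize}
\item replacing $[v]_j$ by $[v']_j$, where $\|v-v'\|_j\le C$;
\item replacing $[v]_{i+j}$ by $[A^iv]_j$;
\item translating $v$ by a vector determined by the conditioning.
\end{itemize}

By Fubini's theorem there is a translate $\Pi\subset[0,2]^d$ of $[0,1)^d$ with
\begin{equation}\label{e.boundary}
\sum_{k\ge1}\mu\{x:\dist(x,\partial\Pi)<k^{-2}\}<\infty.
\end{equation}
For $x\in\TT^d$, let $\tilde x_n\in\Pi$ be the lift of $A^nx$, and set
$$a_n=A\tilde x_n-\tilde x_{n+1}\in\ZZ^d,\qquad z_n=A^n\tilde x_0-\tilde x_n\in\ZZ^d,\qquad y_n=\tilde x_n^+.$$
The digits $a_n$ take finitely many values, and $z_n$ is a function of $a_0^{n-1}=(a_0,\dots,a_{n-1})$. The vectors $y_n$ are bounded, and
\begin{equation}\label{e.shift}
A^ny_0=z_n^++y_n.
\end{equation}
The past $\omega=\omega(x)=(a_k)_{k<0}$ determines the stable component of $\tilde x_0$, and $(a_k)_{k\ge0}$ determines $y_0$. So the digits generate, and $H(a_0|\omega)=h$.

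Let $\mu_\omega$ be the conditional measures of $\mu$ given the past. Define
$$T(x,F)=(Ax,RF),\qquad g_\ell(x,F)=H_{\mu_{\omega(x)}}\big([p_Fy_0]_\ell\big).$$
Counting cells gives $0\le g_\ell(x,F)\le\ell\chi(F)+C$.

\begin{Lemma}
For a.e.\ $x$, with $\omega=\omega(x)$, for all $F'\subset F$ in $\cG$, $i\ge0$ and $k,\ell\ge1$,
\begin{align}
H_{\mu_\omega}\big([p_{F'}y_0]_{i+\ell}\,\big|\,[p_Fy_0]_i\big)&\ge\int g_\ell(T^i(x',F'))\,d\mu_\omega(x')-C,\label{e.local}\\
k\,g_\ell(x,F)&\ge\sum_{i=0}^{\ell-1}\int g_k(T^i(x',F))\,d\mu_\omega(x')-C\ell-Ck^2.\label{e.super}
\end{align}
\end{Lemma}

\begin{proof}
The left side of \eqref{e.local} decreases if we also condition on $a_0^{i-1}$. Given these digits, \eqref{e.shift} shows that $[p_Fy_0]_i$ takes boundedly many values, and that $A^ip_{F'}y_0$ is a fixed translate of $p_{R^iF'}y_i$. This proves \eqref{e.local}.

Now use \eqref{e.local} with $F'=F$ and $k$ in place of $\ell$, and sum over $i<\ell$. The left sides add up to $\sum_{i<\ell}(g_{i+k}-g_i)\le kg_{\ell+k}\le k(g_\ell+Ck)$.
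\end{proof}

Theorem~\ref{thm.B} concerns only $A$-invariant subspaces, but the induction below passes through subspaces rotated by $R$. We therefore call \emph{extension} any ergodic $T$-invariant probability $\PP$ on $\TT^d\times\cG$ with first marginal $\mu$. For an extension, $\dim F$ and $\theta(F)$ are a.s.\ constant. Put
$$F_n=R^nF,\qquad Y_n=p_{F_n}y_n,\qquad\cP_n=\sigma(F,\ a_k:k<n),\qquad\kappa=I(a_0;Y_0|\cP_0).$$
The number $\kappa$ is a version of the projection entropy of Feng and Hu \cite{FH}.

Since $R$ acts isometrically on $\cG$, the factor generated by $F$ has zero entropy. Hence $H(a_0^{n-1}|\cP_0)=nh=H(a_0^{n-1}|\omega)$ for all $n$. It follows that the conditional law of $x$ given $\cP_0$ is $\mu_\omega$.

\begin{Lemma}\label{l.kappa}
For every extension, $I(a_0^{n-1};Y_0|\cP_0)=n\kappa$ and
$$G(n):=H([Y_0]_n|\cP_0)=\int g_n\,d\PP=n\kappa+o(n).$$
In particular $\kappa\le\theta(F)$. Moreover, $\phi_\ell:=\max\{\kappa-g_\ell/\ell,0\}$ tends to $0$ in $L^1(\PP)$.
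\end{Lemma}

\begin{proof}
By \eqref{e.shift}, $(\cP_0,Y_0,a_0^{k-1})$ and $(\cP_k,Y_k)$ generate the same $\sigma$-algebra. The chain rule gives $H(a_0^{n-1}|\cP_0,Y_0)=n(h-\kappa)$, which is the first assertion.

Also by \eqref{e.shift}, $H([Y_0]_{n+j}|\cP_n)$ is within $C$ of $G(j)$. So $G(n+j)-G(j)$ is within $C$ of $I(a_0^{n-1};[Y_0]_{n+j}|\cP_0)$, which tends to $n\kappa$ as $j\to\infty$. Hence $\limsup_j|G(j)/j-\kappa|\le C/n$ for every $n$.

Finally, \eqref{e.super} reads
$$\frac{g_\ell}{\ell}\ge\EE\Big[\frac1{k\ell}\sum_{i<\ell}g_k\circ T^i\,\Big|\,\cP_0\Big]-\frac Ck-\frac{Ck}{\ell}.$$
By the ergodic theorem, the conditional expectation tends to $G(k)/k$ in $L^1$ as $\ell\to\infty$. Then let $k\to\infty$.
\end{proof}

\begin{Proposition}\label{p.key}
Every extension satisfies $\kappa=\theta(F)$.
\end{Proposition}

\subsection{Three lemmas}

The first lemma is where total irreducibility is used.

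\begin{Lemma}\label{l.separation}
For every extension with $F\ne0$ there is an integer $M\ge1$ such that
$$H\big(z_n\,\big|\,\cP_0,[p_{F_n}z_n^+]_{Mn}\big)=o(n).$$
\end{Lemma}

\begin{proof}
Choose left eigenvectors $w_1,\dots,w_d$ of $A$ which have algebraic integer entries and are Galois conjugate. For $z\in\ZZ^d\setminus\{0\}$, the numbers $w_i\cdot z$ are conjugate and not all zero, so their product is a non-zero integer. Hence the component of $z$ in every block has norm at least $C^{-1}|z|^{1-d}$.

Let $K$ be the closure of the group generated by $R$. Its identity component $K^0$ is a torus, possibly trivial, and contains $R^q$ for some $q\ge1$. The law of $F$ is ergodic for $R$, so it is the image of Haar measure on a single $K$-orbit. Thus it is a finite average of laws of subspaces $kF_*$, where $F_*\ne0$ is fixed and $k$ is Haar distributed in $K^0$.

Let $\hat F$ be the span of the subspaces $kF_*$, $k\in K^0$. It is invariant under $\Delta$ and $R^q$, hence under $A^q$. As $A^q$ has distinct eigenvalues, $\hat F$ contains a block. The function $v\mapsto\max_{k\in K^0}|p_{kF_*}v|$ is a norm on $\hat F$, and therefore
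$$\max_{k\in K^0}|p_{kF_*}z^+|\ge c_1|p_{\hat F}z^+|\ge c_2|z|^{1-d},$$
with $c_1,c_2>0$ independent of $z$.

The function $P(k)=|p_{kF_*}z^+|^2$ is a trigonometric polynomial on $K^0$, of degree bounded independently of $z$. For such polynomials, the set $\{|P|\le\e\max|P|\}$ has measure at most a constant times a positive power of $\e$. This is the Remez inequality; it follows by factoring in one variable and inducting on the number of variables. So there are $B,\alpha>0$ with
$$\PP\big(|p_Fz^+|\le\e|z|^{1-d}\big)\le B\e^\alpha\qquad\text{for all }z\in\ZZ^d\setminus\{0\},\ \e>0.$$

All possible values of $z_n$ lie in a ball of radius $e^{Cn}$. If two of them, $z$ and $z'$, give the same cell $[p_{F_n}z^+]_{Mn}$, then $|p_{F_n}(z-z')^+|\le2d\,e^{-Mn\chi_0}$. Since $F_n$ has the law of $F$, a union bound shows that, for $M$ large, the probability that some pair $z\ne z'$ does so tends to $0$. This event depends only on $F$. Off it, the cell determines $z_n$. On it, $z_n$ has entropy at most $Cn$.
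\end{proof}

The second lemma makes the induction hypothesis uniform in the subspace.

\begin{Lemma}\label{l.uniform}
Suppose that Proposition~\ref{p.key} holds for all extensions with $\dim F<r$. Then there are functions $\psi_\ell\ge0$, tending to $0$ in $L^1(\mu)$, such that
$$g_\ell(x,F)\ge\ell\big(\theta(F)-\psi_\ell(x)\big)\qquad\text{for all $F\in\cG$ with }\dim F<r.$$
\end{Lemma}

\begin{proof}
If $F$ and $F'$ are close enough, depending on $\ell$, then $\theta(F)=\theta(F')$ and $|g_\ell(\cdot,F)-g_\ell(\cdot,F')|\le C$. So for a fine enough finite net $\cN_\ell$ in $\{\dim F<r\}$, the desired inequality holds with
$$\psi_\ell=C/\ell+\max_{F\in\cN_\ell}\max\{\theta(F)-g_\ell(\cdot,F)/\ell,\,0\}.$$
These functions are uniformly bounded. Suppose that they do not tend to $0$ in measure. Then there is $\e>0$ such that, for infinitely many $\ell$, we can find a set $S_\ell$ with $\mu(S_\ell)\ge\e$ and a measurable map $\Phi_\ell:S_\ell\to\cN_\ell$, both depending only on the past, with
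$$g_\ell(x,\Phi_\ell(x))\le\ell\big(\theta(\Phi_\ell(x))-\e\big)\quad\text{on }S_\ell.$$
Let $\PP_\ell$ be the law of $T^i(x,\Phi_\ell(x))$, where $x$ has law $\mu(\cdot\,|S_\ell)$ and $i$ is independent and uniform in $\{0,\dots,\ell-1\}$. Integrating \eqref{e.super} gives
$$\int g_k\,d\PP_\ell\le k\Big(\int\theta\,d\PP_\ell-\e\Big)+C+Ck^2/\ell.$$

Let $\PP_\infty$ be a weak limit of a subsequence. It is $T$-invariant. The first marginals of the $\PP_\ell$ are at most $\mu/\e$, so that of $\PP_\infty$ equals $\mu$ by ergodicity. The same bound shows that integrals of $u(x)\varphi(F)$ converge when $u$ is bounded measurable and $\varphi$ is continuous. By a partition of unity on $\cG$, the function $g_k$ is within $C$ of a finite sum of such products. Therefore
$$\int g_k\,d\PP_\infty\le k\Big(\int\theta\,d\PP_\infty-\e\Big)+C\qquad\text{for all }k.$$
But almost every ergodic component of $\PP_\infty$ is an extension with $\dim F<r$. The hypothesis, Lemma~\ref{l.kappa} and bounded convergence give $\frac1k\int g_k\,d\PP_\infty\to\int\theta\,d\PP_\infty$. This is a contradiction.
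\end{proof}

The third lemma turns almost invariance into entropy. Let $\sigma_j$ be normalized Lebesgue measure on the cell $[0]_j$, and let $\tau_t$ be translation by $t$. For probabilities $\eta,\eta'$ on $E^+$, put
$$\dist_j(\eta,\eta')=\|(\eta-\eta')*\sigma_j\|_{TV},\qquad D_j(\eta,t)=\dist_j(\eta,\tau_t\eta).$$
The pseudo-distance $\dist_j$ is translation invariant, so $D_j(\eta,t)$ is even and subadditive in $t$. It is non-decreasing in $j$, because $\sigma_j$ is an average of translates of $\sigma_{j+1}$. If $\eta$ and $\eta'$ are the laws of vectors $v$ and $v'$ with $\|v-v'\|_j\le\e$, then $\dist_j(\eta,\eta')\le C\e$.

\begin{Lemma}\label{l.saturation}
Given $\ell\ge1$ and $\rho>0$, there are $L\ge1$ and $\e>0$ with the following property. Let $F\in\cG$, let $\eta$ be a compactly supported probability on $F$, let $j\ge L$, and let $t\in F$ satisfy
$$\rho\le\|t\|_j\le2d,\qquad D_j(\eta,t)\le\e.$$
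Then for at least half of the integers $i\in[j-L,j)$ there is a hyperplane $F'\in\cG$ of $F$ such that
\begin{equation}\label{e.gain}
H_\eta\big([v]_{i+\ell}\,\big|\,[v]_i\big)\ge\ell\big(\chi(F)-\chi(F')\big)+H_\eta\big([p_{F'}v]_{i+\ell}\,\big|\,[v]_i\big)-C.
\end{equation}
These integers and hyperplanes depend measurably on $(F,t)$.
\end{Lemma}

\begin{proof}
Write $t=\sum t_\alpha$, where the $t_\alpha\in F$ are non-zero eigenvectors of $\Delta$ with distinct eigenvalues $e^{\chi_\alpha}$. Let $\delta\in(0,1)$ be small in terms of $\ell$. For $\alpha\ne\alpha'$, the function $i\mapsto\log(\|t_\alpha\|_i/\|t_{\alpha'}\|_i)$ is affine with slope $\chi_\alpha-\chi_{\alpha'}\ne0$. Hence, with a number of exceptions bounded in terms of $\delta$ and $\ell$, every $i<j$ satisfies
$$i+\ell\le j,\qquad\|t\|_{i+\ell}\le\delta,\qquad\|t-t_\alpha\|_i\le\delta\|t_\alpha\|_i\ \text{ for some }\alpha.$$
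Let $L$ be at least twice this bound. Fix a non-exceptional $i\ge j-L$, and put $F'=F\cap t_\alpha^\perp$. Then $F'\in\cG$ and $\chi(F)-\chi(F')=\chi_\alpha$.

Let $S=\{u\in\RR t_\alpha:\|u\|_i\le1\}$. For $u\in S$, write $u=(k+s)t_\alpha$ with $k\in\ZZ$, $|s|<1$ and
$$|k|\le1/\|t_\alpha\|_i\le2\|\Delta\|^L/\rho.$$
Then $\|u-kt\|_{i+\ell}\le\|t_\alpha\|_{i+\ell}+|k|\,\|t-t_\alpha\|_{i+\ell}\le\delta(1+\|\Delta\|^\ell)$. So
$$D_{i+\ell}(\eta,u)\le|k|\e+C\delta(1+\|\Delta\|^\ell)\le1/\ell,$$
if first $\delta$ and then $\e$ are chosen small enough.

Take independent vectors $v$ with law $\eta$, $w$ with law $\sigma_{i+\ell}$, and $u$ uniform on $S$. Set $v_1=v+w$ and $v_2=v+w+u$. Their laws are within $1/\ell$ in total variation.

Write $J(v)=H([v]_{i+\ell}|[v]_i)$, so that $0\le J\le C\ell$. The value of $J$ at a mixture of two laws exceeds the corresponding average by an amount in $[0,\log2]$. Splitting off the common part of the laws of $v_1$ and $v_2$, we get $|J(v_1)-J(v_2)|\le C$. Also $|J(v)-J(v_1)|\le C$.

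It remains to bound $J(v_2)$ from below. We have $\|v_2-v\|_i\le C$ and $\|p_{F'}v_2-p_{F'}v\|_{i+\ell}\le C$. Thus $H([v_2]_i)\le H([v]_i)+C$, and
$$H([v_2]_{i+\ell})\ge H\big([v]_i,[p_{F'}v]_{i+\ell}\big)+H\big([v_2]_{i+\ell}\,\big|\,v,w\big)-C.$$
The segment $S$ has length $2e^{\ell\chi_\alpha}$ for $\|\cdot\|_{i+\ell}$, so the last entropy is at least $\ell\chi_\alpha-C$. Subtracting the two estimates gives \eqref{e.gain}.
\end{proof}

\subsection{Entropy of the projections}

\begin{proof}[Proof of Proposition~\ref{p.key}]
We use induction on $r=\dim F$, the case $r=0$ being trivial. Let $r\ge1$ and suppose that
$$\gamma:=\theta(F)-\kappa>0.$$
Take $M$ from Lemma~\ref{l.separation}. For large $n$, put $N=Mn$ and
$$X=p_{F_n}z_n^+,\qquad Y=Y_n,\qquad Z=X+Y=A^nY_0,\qquad\cB_j=\cP_0\vee\sigma([X]_j).$$
The $\sigma$-algebras $\cB_j$ increase with $j$ and are contained in $\cP_n$. Let $\eta_j$ and $\zeta_j$ be the conditional laws of $Y$ and $Z$ given $\cB_j$.

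\begin{Claim}\label{c.information}
As $n\to\infty$,
\begin{enumerate}
\item[(a)] $I(a_0^{n-1};[Y]_{2N}|\cP_0)=o(n)$;
\item[(b)] $I(a_0^{n-1};Z|\cB_0)=o(n)$;
\item[(c)] $H([X]_N|\cB_0)\ge\gamma n-o(n)$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of Claim~\ref{c.information}]
The cell $[Y]_{2N}$ is determined by $F$ and $a_n^{n+2N-1}$ up to boundedly many choices. So the information in (a) is at most
$$I(a_0^{n-1};a_n^{n+2N-1}|\cP_0)+C\le H(a_0^{2N-1})-2Nh+C=o(n).$$

Since $Z-X$ is bounded, both $H([X]_0|\cP_0)$ and $I([X]_0;Z|\cP_0)$ are within $C$ of $G(n)=n\kappa+o(n)$. By Lemma~\ref{l.kappa} and the chain rule,
$$n\kappa=I(a_0^{n-1};Z|\cP_0)=I([X]_0;Z|\cP_0)+I(a_0^{n-1};Z|\cB_0).$$
This gives (b).

For (c), apply Lemma~\ref{l.kappa} to the extension $\mu\times\delta_{E^+}$. Its projection entropy is $h$, because $\omega$ and $y_0$ determine $x$. With \eqref{e.shift}, we obtain
$$H(z_n|\cP_0)=H(z_n|\omega)\ge H([y_0]_n|\omega)-C=nh-o(n).$$
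Lemma~\ref{l.separation} now gives $H([X]_N|\cP_0)\ge nh-o(n)$. Subtract $H([X]_0|\cP_0)$ and use $h-\kappa\ge\gamma$.
\end{proof}

\begin{Claim}\label{c.periods}
There are $c,\rho>0$ such that the following holds for every $\e>0$ and all large $n$. There are events $\cE_j\in\cB_j$ and $\cB_j$-measurable vectors $t_j\in F_n$, for $0\le j<N$, with $\frac1N\sum_j\PP(\cE_j)\ge c$ and
$$\rho\le\|t_j\|_j\le2d,\qquad D_j(\eta_j,t_j)\le\e\qquad\text{on }\cE_j.$$
\end{Claim}

\begin{proof}[Proof of Claim~\ref{c.periods}]
On an enlarged probability space, let $X_j'$ be a conditionally independent copy of $X$ given $\cB_j$. Then $X-X_j'\in F_n$ and $\|X-X_j'\|_j\le2d$. We show that this difference is often not small, and that it almost preserves $\eta_j$.

Fix $b\ge1$. By Claim~\ref{c.information}(c), for $n$ large,
$$\frac1N\sum_{j<N}H([X]_{j+b}|\cB_j)\ge\frac bN\big(H([X]_N|\cB_0)-Cb\big)\ge\frac{b\gamma}{2M}.$$
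On the other hand, distinguishing whether or not $\|X-X_j'\|_{j+b}\le1$,
$$H([X]_{j+b}|\cB_j)=H([X]_{j+b}|\cB_j,X_j')\le C+Cb\,\PP\big(\|X-X_j'\|_{j+b}>1\big).$$
Choose $b$ with $b\gamma\ge4CM$, and put $\rho=\|\Delta\|^{-b}$ and $c=\gamma/(8CM)$. Then
\begin{equation}\label{e.branching}
\frac1N\sum_{j<N}\PP\big(\|X-X_j'\|_j\ge\rho\big)\ge2c.
\end{equation}

Next fix $s\ge1$, and let $W$ be either $Z$ or $[Y]_{2N}$. The chain rule and Claim~\ref{c.information}(a),(b) give
$$\sum_{j<N}I([X]_{j+s};W|\cB_j)\le s\,I(a_0^{n-1};W|\cB_0)=o(n).$$
Replacing $Y$ by a corner of $[Y]_{2N}$ moves its conditional laws by at most $Ce^{-N\chi_0}$ for $\dist_j$, when $j<N$. So \eqref{e.pinsker} and the Cauchy--Schwarz inequality yield
$$\frac1N\sum_{j<N}\EE\big[\dist_j(\zeta_j,\zeta_{j+s})+\dist_j(\eta_j,\eta_{j+s})\big]\longrightarrow0.$$
Given $\cB_{j+s}$, the vector $X$ lies in a single cell of $\cQ_{j+s}$. As $Z=X+Y$, this implies $\dist_j(\zeta_{j+s},\tau_X\eta_{j+s})\le Ce^{-s\chi_0}$. Use the triangle inequality, and let $n\to\infty$ and then $s\to\infty$. We get
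$$\frac1N\sum_{j<N}\EE\,\dist_j(\zeta_j,\tau_X\eta_j)\longrightarrow0.$$
The measures $\zeta_j$ and $\eta_j$ are $\cB_j$-measurable, so the same holds with $X_j'$ in place of $X$. Hence
\begin{equation}\label{e.invariance}
\frac1N\sum_{j<N}\EE\,D_j(\eta_j,X-X_j')\longrightarrow0.
\end{equation}

By \eqref{e.branching} and \eqref{e.invariance}, for large $n$ the vector $X-X_j'$ has the properties required of $t_j$ with probability at least $c$, on average over $j$. Let $\cE_j$ be the event that it has them with positive conditional probability given $\cB_j$. On $\cE_j$, take for $t_j$ the first suitable vector $p_{F_n}z^+$ in a fixed enumeration of $z\in\ZZ^d$.
\end{proof}

Fix $\ell\ge1$. Take $L$ and $\e$ from Lemma~\ref{l.saturation}, and let $n$ be large. Apply that lemma to $\eta_j$ and $t_j$ on $\cE_j$, for $L\le j<N$, and average over $q=j-i\in\{1,\dots,L\}$. We find one value of $q$, events $\cE_i'\in\cB_{i+q}$ for $0\le i<N$, and $\cB_{i+q}$-measurable hyperplanes $F_i'\subset F_n$, such that
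$$\frac1N\sum_{i<N}\PP(\cE_i')\ge\frac c3,$$
and such that \eqref{e.gain} holds on $\cE_i'$ for $\eta_{i+q}$ and $F_i'$.

Let $J_i=H_{\eta_{i+q}}([v]_{i+\ell}|[v]_i)$. The measure $\eta_{i+q}$ is an average of conditional laws of $Y$ given $\cP_n$. Concavity and \eqref{e.local}, applied at $A^nx$, give almost everywhere
$$J_i\ge\EE[g_\ell\circ T^{n+i}|\cB_{i+q}]-C\ge\ell\kappa-\ell\,\EE[\phi_\ell\circ T^{n+i}|\cB_{i+q}]-C.$$
On $\cE_i'$, we first use \eqref{e.gain}. We then bound the entropy on its right side by concavity, \eqref{e.local} and Lemma~\ref{l.uniform}, which applies by the induction hypothesis. This gives
$$J_i\ge\ell\big(\chi(F)-\chi(F_i')+\theta(F_i')\big)-\ell\,\EE[\psi_\ell(A^{n+i}x)|\cB_{i+q}]-C.$$
Here $\chi(F)-\chi(F_i')+\theta(F_i')\ge\theta(F)=\kappa+\gamma$. Taking expectations,
\begin{equation}\label{e.lower}
H\big([Y]_{i+\ell}\,\big|\,[Y]_i,\cP_0\big)\ge\EE J_i\ge\ell\big(\kappa+\gamma\,\PP(\cE_i')-\e_\ell\big),
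\end{equation}
where $\e_\ell=\int\phi_\ell\,d\PP+\int\psi_\ell\,d\mu+C/\ell$.

By Claim~\ref{c.information}(a), the sum over $i<N$ of the left sides of \eqref{e.lower} is at most
$$\ell\,H([Y]_{N+\ell}|\cP_0)\le\ell\big(G(N+\ell)+o(n)\big)=\ell\big(N\kappa+o(n)\big).$$
Dividing by $\ell N$ and letting $n\to\infty$, we obtain $\gamma c/3\le\e_\ell$. But $\gamma$ and $c$ do not depend on $\ell$, while $\e_\ell\to0$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
The subspace $V$ is a sum of blocks. So its orthogonal complement $F$ in $E^+$ belongs to $\cG$ and is fixed by $R$, and $\chi(F)=\log|\det A|_{E^+/V}|$. Let $\xi$ be the partition into level sets of $(\omega,p_Fy_0)$. By \eqref{e.shift}, $A^{-1}\xi$ is generated by $\xi$ and $a_0$. In particular $\xi$ is increasing.

The atom of $x$ lifts into $(\tilde x_0+V)\cap\Pi$. It contains $x+v$ whenever $v\in V$ and $\tilde x_{-k}+A^{-k}v\in\Pi$ for all $k\ge0$. By \eqref{e.boundary} and the Borel--Cantelli lemma, for a.e.\ $x$ this holds for all small $v\in V$. Thus $\xi$ is subordinate to $W^V$. Proposition~\ref{p.key}, applied to $\mu\times\delta_F$, gives
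\[h_\mu(A,W^V)=H(a_0|\omega,p_Fy_0)=h-\kappa=h-\min\{h,\chi(F)\}.\qedhere\]
\end{proof}

\section{Disintegrations along the center foliation: Proof of Theorem~\ref{thm.A}}

We first treat the fibers of the semi-conjugacy. The next lemma is the content of the last part of the proof in \cite{TZ}, and we give a short version of the argument.

\begin{Lemma}\label{l.two}
Let $f\in\cD(A)$ and let $\nu$ be ergodic. Then a set of full measure meets each fiber of $\pi$ in at most two points, and in at most one point if $\beta>0$.
\end{Lemma}

\begin{proof}
Let $\nu_x$ be the conditional measure on the fiber through $x$, so that $f_*\nu_x=\nu_{f(x)}$. Order each fiber by the orientation of $\cF^c$, and set
$$\varphi^-(x)=\nu_x\{y<x\},\qquad\varphi^+(x)=\nu_x\{y>x\}.$$
The map $f$ preserves both functions if $\beta>0$ and exchanges them if $\beta<0$. By ergodicity, on a set of full measure $\varphi^-$ takes at most two values, and only one if $\beta>0$. Moreover $\nu_x(\{x\})=1-\varphi^-(x)-\varphi^+(x)$ is constant on such a set.

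If this constant were zero, almost every $\nu_x$ would have no atoms, and $\varphi^-$ would be uniformly distributed on $[0,1]$. So the constant is positive. Since $\varphi^-$ is strictly increasing on the atoms of each $\nu_x$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
We check that $A$ is totally irreducible. Suppose that two distinct eigenvalues had the same $q$-th power. By Galois conjugation, $\beta^q$ would equal the $q$-th power of another eigenvalue. This is impossible, since no other eigenvalue has modulus $|\beta|$. So the eigenvalues of $A^q$ are distinct and conjugate, and $A^q$ is irreducible.

Let $\mu=\pi_*\nu$, which is ergodic for $A$. Theorem~\ref{thm.B} with $V=E^c_A$, together with \eqref{e.entropy}, gives
$$h^c:=h_\mu(A,W^c)=\max\{0,\ h_\nu(f)-\chi^u\}.$$

Suppose that $h_\nu(f)\le\chi^u$. By Proposition~\ref{p.leaf}, a set of full $\mu$-measure meets each leaf of $W^c$ in at most one point. By Theorem~\ref{thm.semi}, its preimage meets each leaf of $\cF^c$ in at most one fiber. Lemma~\ref{l.two} then proves item (1).

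Suppose now that $h^c>0$, and let $\xi$ be an increasing partition subordinate to $W^c$. By Proposition~\ref{p.leaf}, its conditional measures $\mu^c_y$ have no atoms. Each leaf of $W^c$ contains only countably many points with a non-trivial fiber, so these points form a $\mu$-null set. Hence $\pi$ is an isomorphism from $\nu$ to $\mu$.

The atoms of $\pi^{-1}\xi$ are neighborhoods in center leaves, and we may take $\nu^c_x$ to be its conditional measures. Any other local choice agrees with this one near $x$ up to a constant factor. For a.e.\ $x$ and every center arc $I$ we have
\begin{equation}\label{e.transfer}
\nu^c_x(I)=\mu^c_{\pi(x)}(\pi(I)).
\end{equation}

Given $\e>0$, choose $\delta>0$ such that, for every $z$, the functions $\log\|Df^{\pm1}|_{E^c}\|$ vary by less than $\e$ on $\cF^c_\delta(z)$, and $\pi(\cF^c_\delta(z))\subset W^c_1(\pi(z))$.

\begin{Claim}\label{c.lower}
We have $\lambda^c(\nu)\ge h^c$, and for a.e.\ $x$ the lower local dimension of $\nu^c_x$ at $x$ is at least $h^c/\lambda^c(\nu)$.
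\end{Claim}

\begin{proof}[Proof of Claim~\ref{c.lower}]
Let $\lambda=\max\{\lambda^c(\nu),0\}$. For a.e.\ $x$ there is $B\ge1$ with $\|Df^k|_{E^c(x)}\|\le Be^{k(\lambda+\e)}$ for all $k\ge0$. Put $r_n=\delta B^{-1}e^{-n(\lambda+2\e)}$. By induction on $k$ and the choice of $\delta$,
$$f^k(\cF^c_{r_n}(x))\subset\cF^c_\delta(f^k(x))\qquad\text{for }0\le k\le n.$$
Taking $k=n$, we see that $\pi(\cF^c_{r_n}(x))$ lies in the center interval of radius $e^{-n\chi^c}$ around $\pi(x)$. Proposition~\ref{p.leaf} and \eqref{e.transfer} give
$$\nu^c_x(\cF^c_{r_n}(x))\le e^{-nh^c+o(n)}.$$
So the lower local dimension is at least $h^c/(\lambda+2\e)$. A measure on a line has lower local dimension at most $1$ almost everywhere. Letting $\e\to0$, we get $\lambda\ge h^c>0$, and both assertions follow.
\end{proof}

For the upper bound, write $\lambda=\lambda^c(\nu)$ and take $2\e<\lambda$. Almost every point $z$ has a trivial fiber. As $\pi$ is monotone along leaves, it maps center neighborhoods of such a point to center neighborhoods of $\pi(z)$. Hence there are $B\ge1$, $\rho>0$ and a set $S$ of positive measure such that, for $z\in S$,
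$$\|Df^{-k}|_{E^c(z)}\|\le Be^{-k(\lambda-\e)}\ \ (k\ge0),\qquad\pi(\cF^c_{\delta/B}(z))\supset W^c_\rho(\pi(z)).$$
If $f^n(x)\in S$, the same induction applied to $f^{-1}$ gives
$$f^{-n}\big(\cF^c_{\delta/B}(f^n(x))\big)\subset\cF^c_{s_n}(x),\qquad s_n=\delta e^{-n(\lambda-2\e)}.$$
So $\pi(\cF^c_{s_n}(x))$ contains the center interval of radius $\rho e^{-n\chi^c}$ around $\pi(x)$. Along such times $n$, Proposition~\ref{p.leaf} and \eqref{e.transfer} give
$$\nu^c_x(\cF^c_{s_n}(x))\ge e^{-nh^c+o(n)}.$$
By Birkhoff's theorem, the ratio of consecutive visit times to $S$ tends to $1$. The upper local dimension is therefore at most $h^c/(\lambda-2\e)$. Letting $\e\to0$ and using Claim~\ref{c.lower} proves item (2).
\end{proof}

\begin{thebibliography}{BKR}

\bibitem[BKR]{BKR} J. Bochi, A. Katok and F. Rodriguez Hertz, Flexibility of Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:1908.07891.

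\bibitem[BI]{BI} D. Burago and S. Ivanov, Partially hyperbolic diffeomorphisms of 3-manifolds with abelian fundamental groups, \emph{J. Mod. Dyn.} 2 (2008).

\bibitem[EL]{EL} M. Einsiedler and E. Lindenstrauss, Rigidity properties of $\ZZ^d$-actions on tori and solenoids, \emph{Electron. Res. Announc. Amer. Math. Soc.} 9 (2003).

\bibitem[FH]{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem[Fe]{Fe} Z. Feng, Dimension of diagonal self-affine measures with exponentially separated projections, arXiv:2501.17378.

\bibitem[FPS]{FPS} T. Fisher, R. Potrie and M. Sambarino, Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov, \emph{Math. Z.} 278 (2014).

\bibitem[F]{F} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} 14 (1970).

\bibitem[GS]{GS} S. Gan and Y. Shi, Rigidity of center Lyapunov exponents and $su$-integrability, \emph{Comment. Math. Helv.} 95 (2020).

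\bibitem[Ha]{Ha} A. Hammerlindl, Leaf conjugacies on the torus, \emph{Ergodic Theory Dynam. Systems} 33 (2013).

\bibitem[Ho]{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).

\bibitem[JR]{JR} T. Jordan and A. Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, \emph{Proc. Lond. Math. Soc.} 122 (2021).

\bibitem[LW]{LW} F. Ledrappier and P. Walters, A relativised variational principle for continuous transformations, \emph{J. London Math. Soc.} 16 (1977).

\bibitem[LY1]{LY1} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms I, \emph{Ann. of Math.} 122 (1985).

\bibitem[LY2]{LY2} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms II, \emph{Ann. of Math.} 122 (1985).

\bibitem[Li]{Li} E. Lindenstrauss, Rigidity of multiparameter actions, \emph{Israel J. Math.} 149 (2005).

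\bibitem[LiS]{LiS} E. Lindenstrauss and K. Schmidt, Invariant sets and measures of nonexpansive group automorphisms, \emph{Israel J. Math.} 144 (2004).

\bibitem[O]{O} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint (2026), github.com/openai/math.

\bibitem[PTV]{PTV} G. Ponce, A. Tahzibi and R. Var\~ao, Mono-atomic disintegration and Lyapunov exponents for derived from Anosov diffeomorphisms, arXiv:1305.1588.

\bibitem[Po]{Po} R. Potrie, Partial hyperbolicity and foliations in $\TT^3$, \emph{J. Mod. Dyn.} 9 (2015).

\bibitem[Ra1]{Ra} A. Rapaport, Dimension of diagonal self-affine sets and measures via non-conformal partitions, arXiv:2309.03985.

\bibitem[Ra2]{Ra2} A. Rapaport, The exact overlaps conjecture for diagonal self-affine sets, arXiv:2612.02048.

\bibitem[RW]{RW} D. Ruelle and A. Wilkinson, Absolutely singular dynamical foliations, \emph{Comm. Math. Phys.} 219 (2001).

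\bibitem[Sh]{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019).

\bibitem[SW]{SW} M. Shub and A. Wilkinson, Pathological foliations and removable zero exponents, \emph{Invent. Math.} 139 (2000).

\bibitem[TZ]{TZ} A. Tahzibi and J. Zhang, Disintegrations of non-hyperbolic ergodic measures along the center foliation of DA maps, arXiv:2206.08534.

\bibitem[U]{U} R. Ures, Intrinsic ergodicity of partially hyperbolic diffeomorphisms with a hyperbolic linear part, \emph{Proc. Amer. Math. Soc.} 140 (2012).

\bibitem[V]{V} R. Var\~ao, Center foliation: absolute continuity, disintegration and rigidity, \emph{Ergodic Theory Dynam. Systems} 36 (2016).

\bibitem[Va]{Va} P. Varj\'u, Absolute continuity of Bernoulli convolutions for algebraic parameters, \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem[VY]{VY} M. Viana and J. Yang, Measure-theoretical properties of center foliations, \emph{Contemp. Math.} 692 (2017); arXiv:1603.03609.

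\end{thebibliography}

\end{document}
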